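\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal Dehn fillings at distance five]
{A short proof of Teragaito's theorem on toroidal Dehn fillings at distance five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Teragaito. A one-cusped
hyperbolic $3$-manifold with two toroidal Dehn fillings at distance $5$ has the
rational homology of a solid torus, and in one of the two fillings some essential
torus meets the core of the filling at most twice. The proof neither classifies
the pairs of intersection graphs nor uses any earlier result about distance $5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable $3$-manifold bounded by a torus $T_0$. Assume
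that $M$ is \textit{hyperbolic}, that is, its interior has a complete hyperbolic
metric of finite volume. For a slope $\gamma$ on $T_0$, write
$M(\gamma)=M\cup V_\gamma$ for the Dehn filling in which $\gamma$ bounds a disk
in the solid torus $V_\gamma$. The slope is \textit{toroidal} if $M(\gamma)$
contains an essential torus. The \textit{distance} $\Delta(\alpha,\beta)$ of two
slopes is their geometric intersection number.

Gordon \cite{Go} proved that toroidal slopes have distance at most $8$, and found
all the examples with distance greater than $5$. Boyer, Gordon and Zhang
\cite{BGZ} obtained the bound $5$ for all exceptional slopes when the first Betti
number is at least two. The next result was the last step in showing that
toroidal slopes on a large hyperbolic manifold have distance at most $4$, which
answered \cite[Question 4.2]{Go2}.

\begin{theorem}[Teragaito \cite{T}]\label{thm:main}
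Suppose that $M$ is hyperbolic, that $\partial M$ is one torus, and that
$\alpha,\beta$ are toroidal slopes with $\Delta(\alpha,\beta)=5$. Then
\begin{itemize}
\item[(1)] $M$ is a $\mathbb{Q}$-homology solid torus;
\item[(2)] for some $\gamma\in\{\alpha,\beta\}$, there is an essential torus in
$M(\gamma)$ meeting the core of $V_\gamma$ in at most two points.
\end{itemize}
\end{theorem}

Teragaito's proof continues the 45-page case analysis of Goda and Teragaito
\cite{GT}, and also uses a theorem of Lee \cite{L} on fillings that contain Klein
bottles. It arrives at eight pairs of intersection graphs and computes a homology
group for each. The theorem can also be read off from the memoir of Gordon and Wu
\cite{GW2}, which classifies all pairs of toroidal fillings at distance $4$ or $5$.

In this paper we prove Theorem \ref{thm:main} directly, without obtaining a list
of manifolds. Beyond textbook $3$-manifold topology, we quote only the
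irreducibility of the two fillings and the basic properties of intersection
graphs stated in Lemma \ref{lem:basic}. Both earlier proofs also start from these.

The argument is organized as follows. In Section \ref{sec:three} we prove (2). A
count of labels reduces the problem to a torus that bounds a neighborhood of a
Klein bottle, and a count of triangles excludes that case. For (1), we regard a
class in $H^1(M,T_0)$ as a function on the edges of the graphs which sums to zero
around every disk face, and we show that it vanishes. In Section \ref{sec:belt}
we see that certain nonzero functions would produce a non-separating torus in
$M$. In Section \ref{sec:two} the remaining ones are ruled out by counting bigons
and changes of sign. Section \ref{sec:proof} assembles the proof.

Several ingredients are adapted from earlier work. Counting the edges with a
given label, and building Klein bottles from $S$-cycles, are standard; see
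\cite{W,GLu} and \cite[Sections 2 and 6]{GW2}. The bigons and circles in
Proposition \ref{pro:long} were used by Valdez-S\'anchez \cite[Section 3]{V} for
distances at least $6$. The congruences in Section \ref{sec:two} are a form of
Gordon's jumping number arguments \cite[Section 2]{Go}, and the count of sign
changes is modelled on Cauchy's proof of the rigidity of convex polyhedra.

All homology and cohomology groups have rational coefficients.

\section{Preliminaries}\label{sec:pre}

Let $M,\alpha,\beta$ be as in Theorem \ref{thm:main}. A reducible filling and a
toroidal filling of a hyperbolic manifold have distance at most $3$ \cite{O,W},
so $M(\alpha)$ and $M(\beta)$ are irreducible. Every statement in this section
remains true when the two fillings are exchanged.

Choose essential tori $\widehat S\subset M(\alpha)$ and
$\widehat T\subset M(\beta)$ meeting $V_\alpha$ and $V_\beta$ in as few meridian
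disks as possible. Call these disks $u_1,\dots,u_s$ and $v_1,\dots,v_t$, in their
order along the solid tori. Then $s,t\ge1$, and the surfaces $S=\widehat S\cap M$
and $T=\widehat T\cap M$ are incompressible and boundary-incompressible.

\begin{lemma}\label{lem:klein}
If $\widehat P\subset M(\beta)$ is a Klein bottle, then the boundary of its
regular neighborhood $N(\widehat P)$ is an essential torus. In particular,
$\widehat P$ meets the core of $V_\beta$ at least $t/2$ times.
\end{lemma}

\begin{proof}
Otherwise, by irreducibility, $M(\beta)$ is the union of $N(\widehat P)$ and a
solid torus. Then $\pi_1(M(\beta))$ is virtually cyclic, and cannot contain
$\pi_1(\widehat T)$.
\end{proof}

We make the following \textit{convention}. If $t=4$ and some Klein bottle
$\widehat P$ meets $V_\beta$ in two meridian disks, we take
$\widehat T=\partial N(\widehat P)$. We do the same for $\widehat S$.

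As usual, we arrange that each $\partial u_i$ meets each $\partial v_j$ in five
points, and that every component of $S\cap T$ is essential in both surfaces. When
the convention applies, we put the punctured Klein bottles in position first and
then take thin neighborhoods. Thus $S\cap N(\widehat P)$ is a regular
neighborhood of $S\cap\widehat P$ in $S$.

The arcs of $S\cap T$ are the edges of a graph $G_S\subset\widehat S$ with
vertices $u_i$, and of a graph $G_T\subset\widehat T$ with vertices $v_j$. There
are $5st/2$ edges. A point of $\partial u_i\cap\partial v_j$ has \textit{label}
$j$ in $G_S$ and label $i$ in $G_T$. A \textit{$\{j,k\}$-edge} is an edge whose
endpoints have labels $j$ and $k$. The boundary of a face consists of
\textit{sides}, which are edges, and \textit{corners}, which are arcs in $T_0$.
\textit{Bigons} and \textit{triangles} are disk faces with two and three sides. A
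\textit{family} is a maximal set of mutually parallel edges, and the
\textit{reduced graph} has one edge for each family.

Orient the circles $\partial u_i$ coherently on $T_0$ so that labels increase
along them, and do the same for the $\partial v_j$. Comparison with an
orientation of $\widehat S$ or $\widehat T$ gives each vertex a sign. An edge is
\textit{positive} if its two vertices have the same sign, and \textit{negative}
otherwise. The edges of a negative family appear in the same order at its two
ends, and those of a positive family in opposite orders. An \textit{$S$-cycle} is
a pair of positive $\{j,j+1\}$-edges bounding a bigon.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(1)] Each edge is positive in exactly one of the two graphs.
\item[(2)] Edges that are parallel in $G_S$ are not parallel in $G_T$.
\item[(3)] Any $t$ consecutive edges of a negative family of $G_S$ form disjoint
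essential cycles in $\widehat T$, which together contain all the vertices.
\item[(4)] If $G_S$ has an $S$-cycle, then $\widehat T$ is separating, and the
two edges form an essential cycle in $\widehat T$.
\item[(5)] If $t\ge3$, then the middle two of four consecutive parallel edges of
$G_S$ do not form an $S$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Lemma 2.2]{GW1} or \cite[Lemma 2.2]{GW2}. These facts go back to
\cite{CGLS,GLi,Go,BZ,GLu}.
\end{proof}

The next three lemmas are also well known, and we include their short proofs.

\begin{lemma}\label{lem:euler}
\begin{itemize}
\item[(1)] $G_S$ has at most $3s$ families. If it has $3s$, then the faces of the
reduced graph are $2s$ triangles.
\item[(2)] A set of families of $G_S$ which does not contain all three sides of
any triangle has at most $2s$ members. This applies to the set of negative
families.
\end{itemize}
\end{lemma}

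\begin{proof}
A subgraph of the reduced graph with all $s$ vertices and $E$ edges has at least
$E-s$ disk faces. Hence $3(E-s)\le2E$, and $4(E-s)\le2E$ if no face is a
triangle. A triangle has an even number of negative sides.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $t\ge3$. A positive family of $G_S$ has at most $t$ edges, and a label that
occurs twice among its endpoints is a label of an $S$-cycle.
\end{lemma}

\begin{proof}
Number the edges $1,\dots,n$ so that the $i$-th has labels $a+i$ and $b-i$. Call
$x\in\frac12\mathbb Z$ a center if $2x\equiv b-a\pmod t$. By Lemma
\ref{lem:basic}(1), a center in $[1,n]$ is not an integer, so it lies between the
edges of an $S$-cycle. By Lemma \ref{lem:basic}(5), it is $3/2$ or $n-1/2$. Since
centers are $t/2$ apart, $n\le t/2+2$, and so $n\le t$. A repeated label
therefore occurs at opposite ends of two edges $i,i'$. Then $(i+i')/2$ is a
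center, and these edges form an $S$-cycle.
\end{proof}

A negative family is \textit{long} if it lies in $G_T$ and has more than $s$
edges, or lies in $G_S$ and has more than $t$ edges.

\begin{lemma}\label{lem:long}
Let $e_1,\dots,e_{s+1}$ be consecutive edges of a long family of $G_T$. Then
$e_1,\dots,e_s$ form one essential cycle through all the vertices of $G_S$, and
$e_{s+1}$ spans the complementary annulus. All vertices of $G_S$ have the same
sign.
\end{lemma}

\begin{proof}
The cycles formed by $e_1,\dots,e_s$ cut $\widehat S$ into annuli. The edge
$e_{s+1}$ lies in one of them and joins the same vertices as $e_1$. If it cut a
disk off this annulus, then either it would be parallel to $e_1$, or one of the
cycles formed by $e_2,\dots,e_{s+1}$ would be inessential. Lemma
\ref{lem:basic}(2) and (3) forbid this. So $e_{s+1}$ spans the annulus, both
boundary circles come from the cycle containing $e_1$, and there is no other
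cycle. The edges of this cycle are positive in $G_S$.
\end{proof}

Write $\bar e$ for the reverse of a directed edge $e$, and $\simeq$ for homotopy
of directed arcs in $(M,T_0)$.

\begin{lemma}\label{lem:homotopy}
No edge satisfies $e\simeq\bar e$. In any homotopy $e\simeq e$, the initial point
traces a null-homotopic loop in $T_0$.
\end{lemma}

\begin{proof}
The universal cover of $M$ is $\mathbb H^3$ minus disjoint horoballs. Since $S$
is incompressible and boundary-incompressible, a lift of $e$ joins two different
horospheres. Either homotopy yields a covering transformation preserving this
pair. It fixes the midpoint of the shortest segment between them, so it is the
identity. Hence it does not exchange the horospheres, and the track of the
initial point lifts to a loop in a horosphere.
\end{proof}

\section{The case where $s,t\ge3$}\label{sec:three}

In this section we assume $s,t\ge3$ and derive a contradiction. By Lemma
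\ref{lem:basic}(1) and symmetry, we may assume that
\begin{equation}\label{eq:half}
G_S\text{ has at least }5st/4\text{ positive edges.}
\end{equation}
Then $G_T$ has vertices of both signs. By Lemmas \ref{lem:positive} and
\ref{lem:long}, every family of $G_S$ has at most $t$ edges.

\begin{lemma}\label{lem:alllabels}
Every label is a label of an $S$-cycle of $G_S$.
\end{lemma}

\begin{proof}
Suppose that $j$ is not, and let $p$ be the number of positive families. Of the
$5s$ endpoints labelled $j$, a positive family has at most one and a negative
family at most two. Hence $5s\le p+2(3s-p)$, that is, $p\le s$. So there are at
most $st$ positive edges, contrary to \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:four}
We have $t=4$, and some Klein bottle meets the core of $V_\beta$ twice.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(4), $t$ is even, so $t\ge4$. Shrink $V_\beta$ to its
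core. The bigon of an $S$-cycle becomes a M\"obius band containing an arc of the
core. Its boundary, which we call a \textit{rim}, is an essential circle in
$\widehat T$ through two consecutive vertices. Every vertex lies on a rim. Since
$t\ge4$, there are two disjoint rims.

Among the annuli in $\widehat T$ bounded by two disjoint rims, let $R$ have the
fewest vertices in its interior. A rim through an interior vertex would lie in
$R$ and miss one component of $\partial R$, giving an annulus with fewer interior
vertices. So $R$ has none. The union of $R$ and the two M\"obius bands is a Klein
bottle meeting the core in two arcs. After a perturbation, each arc contributes
at most one point of intersection. Now apply Lemma \ref{lem:klein}.
\end{proof}

By our convention, $\widehat T=\partial N(\widehat P)$. Number the vertices so
that $V_\beta$ passes through $N(\widehat P)$ from $v_1$ to $v_2$ and from $v_3$
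to $v_4$. Each edge of $G_S$ is a side of exactly one bigon in $N(\widehat P)$.
Hence every family has two or four edges, and every corner of the reduced graph
has labels $23$ or $41$. Call a family \textit{full} if it has four edges. There
are $10s$ edges, so if $k$ families are full, then there are $5s-k$ families in
all. By Lemma \ref{lem:euler}(1),
\begin{equation}\label{eq:full}
k\ge2s,\text{ and if }k=2s\text{ then the faces of the reduced graph are }2s
\text{ triangles.}
\end{equation}

Each end of a full family reads $1234$ or $3412$. For a positive family the two
readings differ, by Lemma \ref{lem:basic}(5). We call the first end its
\textit{tail} and the second its \textit{head}. Its edges $e_1,e_2,e_3,e_4$ have
labels $1,2,3,4$ at the tail and $2,1,4,3$ at the head. The labels show that
\begin{equation}\label{eq:adjacent}
\text{a tail and a head are never adjacent on a vertex.}
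\end{equation}

Call the $\{1,2\}$-edges and $\{3,4\}$-edges \textit{twisted}. The other positive
edges are $\{2,3\}$-edges and $\{4,1\}$-edges. If one edge of a family is
twisted, then all are. A positive side of a triangle joins a $23$-corner to a
$41$-corner exactly when it is twisted. Therefore
\begin{equation}\label{eq:even}
\text{a triangle with three positive sides has an even number of twisted sides.}
\end{equation}

An $S$-cycle with labels $\{2,3\}$ or $\{4,1\}$ would lie between two bigons in
$N(\widehat P)$, contrary to Lemma \ref{lem:basic}(5). So Lemma
\ref{lem:alllabels} gives $S$-cycles with labels $\{1,2\}$ and $\{3,4\}$. Their
rims cut $\widehat T$ into two annuli, and every twisted edge is parallel in
$G_T$ to one of the four edges of these rims. Thus the twisted edges form four
families of $G_T$, two joining $v_1$ to $v_2$ and two joining $v_3$ to $v_4$. By
Lemma \ref{lem:basic}(2), a full positive family of $G_S$ has one edge in each.

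\begin{lemma}\label{lem:A}
The first edges $e_1$ of all full positive families of $G_S$ belong to one family
$A$ of $G_T$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_4$ and $f_1,\dots,f_4$ be two such families, directed from tail
to head, and suppose that $e_1$ is not parallel to $f_1$ in $G_T$. Then, in
$G_T$, the edge $e_1$ is parallel to $\bar f_2$, and $f_3$ is parallel to $e_3$
or to $\bar e_4$. In the first case,
$e_1\simeq e_3\simeq f_3\simeq f_2\simeq\bar e_1$. In the second,
\[
e_1\simeq e_4\simeq\bar f_3\simeq\bar f_2\simeq e_1,
\]
and the initial point crosses the four annuli of $T_0-\partial T$ once each, in
the order $12,23,34,41$. Both contradict Lemma \ref{lem:homotopy}.
\end{proof}

Thus a tail at $u_i$ gives an endpoint of $A$ on $v_1$ with label $i$, and a head
at $u_i$ gives an endpoint of $A$ on $v_2$ with label $i$.

\begin{lemma}\label{lem:haslong}
$G_T$ has a long family.
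\end{lemma}

\begin{proof}
Suppose not. Then there are at most $s$ full positive families in $G_S$, and at
most $4s$ twisted edges. By \eqref{eq:half}, some positive edge $e$ of $G_S$ is
not twisted.

By Lemma \ref{lem:basic}(3), a full negative family of $G_S$ forms in $G_T$ either
\begin{itemize}
\item[(i)] four essential loops, one at each vertex; or
\item[(ii)] two essential cycles, one through $v_1,v_3$ and one through $v_2,v_4$.
\end{itemize}
The loops in (i) cut $\widehat T$ into four annuli, so that at most four pairs of
distinct vertices can be joined by edges. If (ii) also occurred, these pairs
would be $12$, $34$, $13$, $24$, leaving no room for $e$. So only one kind
occurs. In case (i) the loops at $v_1$ form one family of $G_T$, and in case (ii)
the edges joining $v_1$ to $v_3$ form two. In either case, one positive family of
$G_T$ contains an edge from every full negative family of $G_S$. Since $s\ge3$,
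Lemma \ref{lem:positive} shows that there are at most $s$ full negative families.

By \eqref{eq:full}, there are exactly $s$ full positive families, and the faces
of the reduced graph are $2s$ triangles. These $s$ families contain all the
twisted edges. Since $A$ has only $s$ edges, each vertex has at most one tail and
at most one head. By \eqref{eq:adjacent}, no triangle has two twisted sides.
There are $2s$ twisted sides in all, so every triangle has exactly one. By
\eqref{eq:even}, its other two sides are negative. This contradicts the existence
of $e$.
\end{proof}

\begin{proposition}\label{pro:small}
The case $s,t\ge3$ does not occur.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:haslong} and \ref{lem:long}, all edges of $G_S$ are positive.
By \eqref{eq:even} and Lemma \ref{lem:euler}(2), at most $2s$ families are
twisted. By \eqref{eq:full}, exactly $2s$ are twisted, and they are all full. So
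$A$ has $2s$ edges, and each $u_i$ has two tails and two heads.

The other four endpoints on $u_i$ come in adjacent pairs. By
\eqref{eq:adjacent}, the cyclic order on every $u_i$ is
\[
\underbrace{1234}_{\text{tail}}\ \underbrace{1234}_{\text{tail}}\ 12\
\underbrace{3412}_{\text{head}}\ \underbrace{3412}_{\text{head}}\ 34 .
\]
The endpoints of $A$ on $\partial v_1$ are in positions $1$ and $5$, and those on
$\partial v_2$ are in positions $14$ and $18$.

Give $T_0$ a flat metric in which $\partial S$ and $\partial T$ each consist of
equally spaced geodesics. Translation by $13$ steps in the direction of
$\partial S$ preserves every $\partial u_i$, and carries $\partial v_1$ to
$\partial v_2$ preserving orientation. It takes the $2s$ consecutive endpoints of
$A$ on $\partial v_1$ to those on $\partial v_2$, and hence the first to the
first. As $A$ is negative, these two points are the ends of one edge. This edge
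is therefore a loop in $G_S$. But by Lemma \ref{lem:long} it lies on a cycle
through all $s\ge3$ vertices.
\end{proof}

\section{Non-separating tori}\label{sec:belt}

We now drop the assumptions of Section \ref{sec:three} and study the restriction
map
\[
\rho\colon H^1(M,T_0)\to H^1(S,\partial S).
\]
Our aim is to show that $\rho$ is both injective and zero. A class
$\phi\in H^1(M,T_0)$ takes a value on every directed edge, and these values add
up to zero around every disk face. Recall that $M$ has no non-separating torus,
being irreducible and atoroidal.

For a set $\mathcal D$ of disk faces of $G_T$, let $X=X(\mathcal D)$ be a regular
neighborhood of the union of $T_0$, $S$ and these faces. Up to homotopy, $X$ is
obtained from $T_0\cup S$ by attaching $2$-cells. Hence
\begin{equation}\label{eq:inj}
H^1(X,T_0)\to H^1(S,\partial S)\text{ is injective.}
\end{equation}

\begin{lemma}\label{lem:inj}
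Suppose that $\partial X-T_0$ consists of tori. Then each component $Y$ of
$\overline{M-X}$ is a solid torus or lies in a ball, and $\rho$ is injective.
\end{lemma}

\begin{proof}
Since tori in $M$ separate and $X$ is connected, $\partial Y$ is a single torus.
It is not parallel to $T_0$, because the region between them contains the
incompressible surface $S$. So it is compressible, and the first claim follows
from irreducibility. In both cases $H^1(Y,\partial Y)\cong H_2(Y)=0$. Thus
$H^1(M,X)=0$, and $H^1(M,T_0)$ injects into $H^1(X,T_0)$. Now use \eqref{eq:inj}.
\end{proof}

A set $\mathcal D$ of bigons of $G_T$ is a \textit{belt} if, for each of the two
sides of $S$, the edges along which $\mathcal D$ abuts that side form an
essential cycle in $\widehat S$ through all the vertices.

\begin{lemma}\label{lem:belt}
Let $\mathcal D$ be a belt.
\begin{itemize}
\item[(1)] The map $\rho$ is injective.
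\item[(2)] Let $\gamma_1,\dots,\gamma_s$ be disjoint co-oriented circles in the
interior of $S$. Suppose that each of the two cycles of the belt, suitably
directed, crosses every $\gamma_i$ exactly once and positively, with one crossing
on each edge. Then the class dual to $\bigcup\gamma_i$ is not in the image of
$\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Cutting $S$ along either cycle gives an annulus. The surface $\partial X-T_0$
consists of these two annuli and of further annuli joining their boundary
circles. The latter are made of copies of the bigons alternating with rectangles
parallel into $T_0$. So each component is a torus containing at least one of the
first two annuli, and Lemma \ref{lem:inj} applies.

(2) Suppose that the class is $\rho(\phi)$. Take the annuli
$\gamma_i\times[-1,1]$ in $S\times[-1,1]\subset X$. For each bigon, attach a band
along an arc in the bigon joining its two crossing points. This gives a properly
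embedded surface $F_0\subset X$. Each circle $\gamma_i\times\{\pm1\}$ receives
exactly one end of a band, so $F_0$ has one boundary circle for each band. Since
$\phi$ sums to zero around each bigon, the co-orientations extend over the bands.
By \eqref{eq:inj}, $F_0$ is dual to $\phi|_X$.

Let $Y$ be a component of $\overline{M-X}$. On the core of either of the first
two annuli in (1), $\phi$ has value $\pm s$. Thus $\phi|_{\partial Y}\ne0$, and
so $Y$ does not lie in a ball and is a solid torus. The curves
$\partial F_0\cap\partial Y$ are dual to $\phi|_{\partial Y}$, which is nonzero
and vanishes on the meridian. Hence those that are essential in $\partial Y$ are
meridians.

We can therefore cap off $F_0$ with disjoint disks outside $X$, obtaining a
closed orientable surface $F$. Each component of $F$ has as many disks as bands,
so it is a torus. But $F$ meets an edge of the belt exactly once, and both ends
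of this edge lie on $T_0$. So some component of $F$ is non-separating, a
contradiction.
\end{proof}

\begin{proposition}\label{pro:long}
If either graph has a long family, then $H^1(M,T_0)=0$.
\end{proposition}

\begin{proof}
By symmetry, let $e_1,\dots,e_{s+1}$ be as in Lemma \ref{lem:long}, directed in
parallel in $G_T$. All vertices of $G_S$ have the same sign, so each corner of
$G_T$ runs from one side of $S$ to the other. The $s$ bigons between these edges
therefore abut one side along $e_1,\dots,e_s$ and the other along
$e_2,\dots,e_{s+1}$. They form a belt, and $\rho$ is injective.

By Lemma \ref{lem:long}, we may identify $\widehat S$ with
$\mathbb R^2/(s\mathbb Z\times\mathbb Z)$ so that the vertices are the integer
points, $e_1,\dots,e_s$ are the horizontal unit segments directed to the right,
and $e_{s+1}$ runs from $(0,0)$ to $(1,1)$. Let the $\gamma_i$ be the vertical
circles halfway between the vertices. The edges $e_1,\dots,e_{s+1}$ cut $S$ into
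a disk, so they generate $H_1(S,\partial S)$. Any $\phi\in H^1(M,T_0)$ has the
same value on all of them. Hence $\rho(\phi)$ is a multiple of the class dual to
$\bigcup\gamma_i$, and it is zero by Lemma \ref{lem:belt}(2).
\end{proof}

\section{The case where $s\le2$}\label{sec:two}

In this section we assume that $s\le2$ and that neither graph has a long family.
By Lemma \ref{lem:euler}(2), at most $2st$ of the $5st/2$ edges of either graph
are negative. So both graphs have positive edges, and hence both have negative
edges. Thus $s=2$, the vertices $u_1,u_2$ have opposite signs, and $t\ge2$. If
$t=2$, we exchange the graphs if necessary so that at most five of the ten edges
are positive in $G_S$.

The positive edges of $G_S$ are its loops. Both vertices have degree $5t$, so
they have the same number $n_0>0$ of loops. Consequently the loops are essential
in $\widehat S$ and form one family at each vertex. Each of the two annuli
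between these families contains at most two negative families. We may therefore
identify $\widehat S$ with $\mathbb R^2/(2\mathbb Z)^2$ so that $u_1$ is at
$(0,0)$, $u_2$ is at $(1,1)$, the loops are horizontal, and the negative edges
form four possibly empty families $\lambda,\mu,\nu,\pi$, which leave $u_1$ to the
northeast, northwest, southwest and southeast. Their sizes satisfy
\[
n_0,\ n_\lambda,\ n_\mu,\ n_\nu,\ n_\pi\le t .
\]
For $n_0$ this follows from Lemma \ref{lem:positive} if $t\ge3$, and from our
choice if $t=2$.

We may assume that $\partial u_1$ is oriented counterclockwise and $\partial u_2$
clockwise. Let $L$ and $L'$ denote the eastern and western ends of the loops. The
endpoints appear in the order
\[
L,\lambda,\mu,L',\nu,\pi\ \text{ on }u_1,\qquad
L,\mu,\lambda,L',\pi,\nu\ \text{ on }u_2 .
\]
Number them $1,\dots,5t$ in this order on each vertex. An edge of a negative
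family $\varepsilon$ joins a point $x$ on $u_1$ to the point $x+r_\varepsilon$ on
$u_2$, where
\[
r_\lambda=n_\mu,\qquad r_\mu=-n_\lambda,\qquad r_\nu=n_\pi,\qquad r_\pi=-n_\nu .
\]

Color the two sides of $S$ black and white. Since $u_1,u_2$ have opposite signs,
one annulus of $T_0-\partial S$ abuts only the black side, and the other only the
white side. This colors the corners and the disk faces of $G_T$. There are
residues $c_B,c_W$ modulo $5t$ such that the black and white corners at the point
$x$ of $u_2$ end at the points $x+c_B$ and $x+c_W$ of $u_1$. Following
$\partial T$ through a black and then a white corner translates the points of
$u_1$ by $c_W-c_B$, with orbits of five points. Hence
\[
c_W-c_B\equiv dt\pmod{5t},\qquad d\in\{\pm1,\pm2\}.
\]

\subsection{The faces of $G_T$}

Let $D_2$ be the number of bigons of $G_T$.

\begin{lemma}\label{lem:count}
$G_T$ has at least $4t$ disk faces, and $D_2\ge2t$. If $D_2=2t$, then every face
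is a bigon or a triangle. If there is no triangle, then $D_2\ge3t$.
\end{lemma}

\begin{proof}
There are $t$ vertices and $5t$ edges, so the number $D$ of disk faces is at
least $4t$. Counting the $10t$ corners gives $2D_2+3(D-D_2)\le10t$. If there is
no triangle, it gives $2D_2+4(D-D_2)\le10t$.
\end{proof}

\begin{lemma}\label{lem:inj2}
The map $\rho$ is injective.
\end{lemma}

\begin{proof}
Each color has $5t$ corners, hence at most $5t/2$ disk faces. So we can take
$\mathcal D$ to consist of one disk face of each color. The frontier of
$N(T_0\cup S)$ consists of two surfaces of genus two, one for each color. The
boundary of each chosen face is essential in the corresponding surface, because
it is a union of essential arcs in a copy of $S$ and in an annulus. Compressing
along the two faces leaves only tori, and Lemma \ref{lem:inj} applies.
\end{proof}

Every corner of $G_T$ runs between $u_1$ and $u_2$. So the sides of a bigon are
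either a loop at $u_1$ and a loop at $u_2$, or edges of two negative families
$\varepsilon,\delta$ of $G_S$. We say that the bigon has \textit{type} $0$ or
\textit{type} $\varepsilon\delta$, accordingly. Since $G_T$ has no long family, a
loop of $G_S$ lies on at most one bigon of $G_T$, and at most $n_0$ bigons have
type $0$. By Lemma \ref{lem:basic}(2), we have $\varepsilon\ne\delta$, and at
most $\min(n_\varepsilon,n_\delta)$ bigons have type $\varepsilon\delta$. We call
the types $\lambda\nu$, $\lambda\pi$, $\mu\nu$, $\mu\pi$ \textit{mixed}.

Write $\|c\|$ for the distance from $c$ to $5t\mathbb Z$.

\begin{lemma}\label{lem:shift}
Consider a bigon of type $\varepsilon\delta$, and let $c$ be $c_B$ or $c_W$
according to its color.
\begin{itemize}
\item[(1)] If the type is $\lambda\mu$ or $\nu\pi$, then
$c\equiv-(r_\varepsilon+r_\delta)/2$, and so $\|c\|<t/2$.
\item[(2)] If the type is mixed, then $c\equiv(5t-r_\varepsilon-r_\delta)/2$, and
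so $\|c\|\ge3t/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the two sides meet $u_1$ at $x$ and $y$. The integers $y-(x+r_\varepsilon)$
and $x-(y+r_\delta)$ are both congruent to $c$ modulo $5t$, and their sum is
$-(r_\varepsilon+r_\delta)$. In (1) both have absolute value less than $2t$, so
they are equal. In (2) they have opposite signs and absolute value less than
$5t$, so they differ by $5t$.
\end{proof}

\subsection{The image of $\rho$}

Fix $\phi\in H^1(M,T_0)$. For an endpoint $x$ of an edge, let $h(x)$ be the value
of $\phi$ on that edge directed away from $x$. Our picture of $\widehat S$ shows
that $\rho(\phi)$ is determined by three numbers $\ell,a,b$, for which the values
of $h$ on $u_1$ are
\[
\begin{array}{c|cccccc}
 & L & \lambda & \mu & L' & \nu & \pi\\ \hline
h & 2\ell & a+\ell & a-\ell & -2\ell & b-\ell & b+\ell
\end{array}
\]
(for an empty family, use the corresponding diagonal arc). On $u_2$ the values at
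$L$ and $L'$ are again $2\ell$ and $-2\ell$.

A bigon of type $\varepsilon\delta$ gives the relation
$h(\varepsilon)+h(\delta)=0$. A triangle of $G_T$ has an even number of negative
sides, so one or three of its sides lie in $\lambda\cup\mu\cup\nu\cup\pi$. If
three do, then its boundary traverses all of them in the same direction between
$u_1$ and $u_2$.

\begin{lemma}\label{lem:cauchy}
If $d=\pm2$, then $\ell=0$.
\end{lemma}

\begin{proof}
Let $\sigma=\operatorname{sgn}h\in\{-1,0,1\}$. Give a corner of $G_T$ with
endpoints $x,y$ the weight $w=|\sigma(x)-\sigma(y)|\le2$. We claim that
$\sum(2-w)\ge4$ around every disk face. Let $\sigma_1,\dots,\sigma_n$ be the
signs of $\phi$ on its sides, directed along its boundary. If all are zero, the
claim holds because $n\ge2$. Otherwise both $1$ and $-1$ occur, and
\[
\sum(2-w)=\sum_i\bigl(2-|\sigma_i+\sigma_{i+1}|\bigr)
\ge\sum_i|\sigma_i-\sigma_{i+1}|\ge4 .
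\]
There are $10t$ corners and at least $4t$ disk faces, so the total weight is at
most $20t-16t=4t$. Pairing the corners that meet on $u_2$ and using the triangle
inequality, we obtain
\begin{equation}\label{eq:variation}
\sum_{x\text{ on }u_1}|\sigma(x+2t)-\sigma(x)|\le4t .
\end{equation}

Suppose that $\ell\ne0$. Let $I_+,I_-,I_0\subset\mathbb Z/5t$ be the sets of
endpoints on $u_1$ where $h$ is positive, negative and zero. The table shows that
$I_+$ and $I_-$ are cyclic intervals, one containing $L$ and the other $L'$. It
also shows that $I_0$ comes from at most two families, so $|I_0|\le2t$. For a
cyclic interval $I$, the symmetric difference of $I$ and $I+2t$ has $2m(I)$
elements, where $m(I)=\min(|I|,5t-|I|,2t)$. Thus \eqref{eq:variation} says that
\[
m(I_+)+m(I_-)\le2t .
\]
Both terms are positive, so both are less than $2t$. Replacing $\phi$ by $-\phi$
if necessary, assume $|I_-|\le|I_+|$. Then $m(I_-)=|I_-|$. Since
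$|I_+|+|I_-|\ge3t$, we must have $m(I_+)=5t-|I_+|=|I_-|+|I_0|$. Therefore
$2|I_-|+|I_0|\le2t$.

The two corners of a bigon meet $u_1$ at points where $h$ has opposite values. So
a bigon has one corner at a point of $I_-$, or two corners at points of $I_0$.
Each point lies on two corners, and an end of a loop lies on at most one bigon.
Hence $D_2\le2|I_-|-n_0+|I_0|<2t$, contrary to Lemma \ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:d1}
If $d=\pm1$, then $\ell=0$.
\end{lemma}

\begin{proof}
Suppose that $\ell\ne0$. The corners of a bigon of type $0$ then join $L$ to $L$
and $L'$ to $L'$. If its two loops have their eastern ends at $x$ and $y$, these
corners give $x-y\equiv c\equiv y-x$, where $c$ is $c_B$ or $c_W$. As $|x-y|<t$,
we get $c\equiv0$. With Lemma \ref{lem:shift}(1), this shows that $\|c\|<t/2$ for
every bigon that is not mixed.

Assume first that there is such a bigon, say a black one. Then $\|c_B\|<t/2$ and
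$t/2<\|c_W\|<3t/2$. So all bigons are black, and none is mixed. In particular
$D_2\le5t/2$, and there is a triangle by Lemma \ref{lem:count}. If both types
$\lambda\mu$ and $\nu\pi$ occurred, then $a=b=0$, and the sum of $\phi$ around
the triangle would be an odd multiple of $\ell$. So one of them does not occur,
say $\nu\pi$; the other case is the same. Then
\[
2t\le D_2\le n_0+\min(n_\lambda,n_\mu)\le2t .
\]
It follows that $n_\lambda=n_\mu=t$, $c_B\equiv0$ and $c_W\equiv\pm t$. So
$r_\varepsilon+c_W\equiv0$ for $\varepsilon=\lambda$ or $\mu$. This means that a
white corner joins the two ends of one edge, and some face has a boundary
component with just one side. Since $D_2=2t$, this contradicts Lemma
\ref{lem:count}.

Hence all bigons are mixed. Each type accounts for at most $t$ bigons, so at
least two types occur. The types $\lambda\nu$, $\mu\pi$, $\lambda\pi$, $\mu\nu$
give $a+b=0$, $0$, $-2\ell$, $2\ell$, respectively. So the types that occur are
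$\lambda\nu$ and $\mu\pi$, and $n_\lambda=n_\mu=n_\nu=n_\pi=t$. By Lemma
\ref{lem:shift}(2), the residues $c_B,c_W$ are $3t/2$ and $7t/2$ in some order.
Then $d=\pm2$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:two}
If $s\le2$ and neither graph has a long family, then $H^1(M,T_0)=0$.
\end{proposition}

\begin{proof}
We have shown that $\ell=0$. By Lemma \ref{lem:inj2}, it remains to prove
$a=b=0$. Suppose not. Since $D_2>n_0$, some bigon is not of type $0$. Hence
exactly one of $a$, $b$, $a+b$ is zero.

Suppose that $a=0$; the case $b=0$ is the same. Then no bigon or triangle has a
side in $\nu\cup\pi$, since the sum of $\phi$ around it would be a nonzero
multiple of $b$. So $D_2\le n_0+\min(n_\lambda,n_\mu)\le2t$. By Lemma
\ref{lem:count}, every face is a bigon or a triangle, and therefore $\nu$ and
$\pi$ are empty. But then $u_1$ has degree at most $4t$, a contradiction.

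Thus $a=-b\ne0$. There is no triangle, since the sum of $\phi$ around it would be
an odd multiple of $a$. So $D_2\ge3t$. The types $\lambda\mu$ and $\nu\pi$ do not
occur, and hence at least $3t-n_0$ bigons are mixed. Since $G_S$ has $5t-2n_0$
negative edges, at most $5t/2-n_0$ mixed bigons have any one color. So there is a
mixed bigon of each color, and these two form a belt. The horizontal circles
$\gamma_1,\gamma_2$ at heights $\pm1/2$, co-oriented upwards, satisfy the
hypothesis of Lemma \ref{lem:belt}(2). But the class dual to
$\gamma_1\cup\gamma_2$ is $\rho(\phi/a)$, a contradiction.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:small}, $\min(s,t)\le2$. This is (2), and by symmetry we
may assume $s\le2$. Propositions \ref{pro:long} and \ref{pro:two} give
$H^1(M,T_0)=0$, so $H_2(M)=0$ by duality. Since $\chi(M)=0$, we get
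$H_1(M)\cong\mathbb Q$. This proves (1).
\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[BGZ]{BGZ} S. Boyer, C. McA. Gordon and X. Zhang,
\textit{Dehn fillings of large hyperbolic $3$-manifolds},
J. Differential Geom. \textbf{58} (2001), 263--308.

\bibitem[BZ]{BZ} S. Boyer and X. Zhang,
\textit{Reducing Dehn filling and toroidal Dehn filling},
Topology Appl. \textbf{68} (1996), 285--303.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen,
\textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[GT]{GT} H. Goda and M. Teragaito,
\textit{On hyperbolic $3$-manifolds realizing the maximal distance between
toroidal Dehn fillings}, Algebr. Geom. Topol. \textbf{5} (2005), 463--507.

\bibitem[Go1]{Go} C. McA. Gordon,
\textit{Boundary slopes of punctured tori in $3$-manifolds},
Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[Go2]{Go2} C. McA. Gordon, \textit{Small surfaces and Dehn filling},
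Geom. Topol. Monogr. \textbf{2} (1999), 177--199.

\bibitem[GLi]{GLi} C. McA. Gordon and R. A. Litherland,
\textit{Incompressible planar surfaces in $3$-manifolds},
Topology Appl. \textbf{18} (1984), 121--144.

\bibitem[GLu]{GLu} C. McA. Gordon and J. Luecke,
\textit{Dehn surgeries on knots creating essential tori, I},
Comm. Anal. Geom. \textbf{3} (1995), 597--644.

\bibitem[GW1]{GW1} C. McA. Gordon and Y.-Q. Wu,
\textit{Toroidal and annular Dehn fillings},
Proc. London Math. Soc. \textbf{78} (1999), 662--700.

\bibitem[GW2]{GW2} C. McA. Gordon and Y.-Q. Wu,
\textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds},
Mem. Amer. Math. Soc. \textbf{194} (2008), no. 909; arXiv:math/0512038.

\bibitem[L]{L} S. Lee,
\textit{Exceptional Dehn fillings on hyperbolic $3$-manifolds with at least two
boundary components}, Topology \textbf{46} (2007), 437--468.

\bibitem[O]{O} S. Oh,
\textit{Reducible and toroidal $3$-manifolds obtained by Dehn fillings},
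Topology Appl. \textbf{75} (1997), 93--104.

\bibitem[T]{T} M. Teragaito,
\textit{Toroidal Dehn fillings on large hyperbolic $3$-manifolds},
arXiv:math/0508250.

\bibitem[V]{V} L. G. Valdez-S\'anchez,
\textit{Toroidal and Klein bottle boundary slopes}, arXiv:math/0601034;
correction, arXiv:1212.5734.

\bibitem[W]{W} Y.-Q. Wu,
\textit{Dehn fillings producing reducible manifolds and toroidal manifolds},
Topology \textbf{37} (1998), 95--108.

\end{thebibliography}

\end{document}
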